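\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\boldsymbol{1}_n}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\UN}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
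\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dt}{\left.\frac{d}{dt}\right|_{t=0}}

\begin{document}

\begin{center}
{\Large\bf A short derivation of the bi-Hamiltonian structure\\[3pt]
of the spin Ruijsenaars--Sutherland hierarchy}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
We give a short, self-contained proof of Feh\'er's theorem that two compatible
Poisson brackets on $T^*\UN(n)$ reduce, under conjugations, to an explicit
bi-Hamiltonian structure of the trigonometric spin Ruijsenaars--Sutherland
hierarchy. We first write the second bracket in terms of two elementary actions
of $\GL(n,\C)$, which proves its Jacobi identity on the whole cotangent bundle
and yields its Hamiltonian vector fields. For an invariant Hamiltonian, the
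vector field contains a matrix that matters only modulo $\mathfrak{u}(n)$.
One choice of this matrix shows that the invariant functions are closed under the
bracket, and another gives the reduced bracket. The statements about the first
bracket then follow by a translation. No use is made of the Heisenberg double,
Poisson--Lie moment maps, analytic continuation or invariant theory.
\end{abstract}

{\linespread{0.8}\tableofcontents}

\section{Introduction}
\label{sec:1}

Many integrable systems of Calogero--Moser--Sutherland and
Ruijsenaars--Schneider type are reductions of free motion on a Lie group, the
prototype being the construction of the Sutherland model in \cite{KKS}.
This paper concerns the family of evolution equations
\begin{equation}
\dot Q=(\ri L^k)_0\,Q,\qquad \dot L=[\cR(Q)(\ri L^k),L],\qquad k=1,2,\dots
\label{eom}
\end{equation}
Here $L$ lies in the space $\fH$ of Hermitian $n\times n$ matrices, and $Q$ lies in
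the regular part $\T^n_\reg$ of the diagonal torus $\T^n<\UN(n)$, where the
eigenvalues are distinct. We write $X=X_0+X_\perp$ for the splitting of a matrix
into diagonal and off-diagonal parts, and
\begin{equation}
\cR(Q)X:=\tfrac12(\Ad_Q+\id)(\Ad_Q-\id)^{-1}X_\perp,\qquad \Ad_QX:=QXQ^{-1},
\label{R}
\end{equation}
with the inverse taken on the off-diagonal matrices. The observables are the
smooth real functions on
\begin{equation}
\cS:=\T^n_\reg\times\fH
\end{equation}
that are invariant under simultaneous conjugation by the normalizer $\cN$ of
$\T^n$ in $\UN(n)$. The equations \eqref{eom} describe a spin Sutherland model
\cite{LX,Res}, and also a degenerate form of the spin Ruijsenaars--Schneider
model of \cite{KZ}. Feh\'er \cite{F1} named them the spin Ruijsenaars--Sutherland
hierarchy and proved the following result.
\emph{The canonical bracket of $T^*\UN(n)$ has a compatible partner, given by
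\eqref{PB2} below. The pair descends to the observables, where it takes the form
\eqref{red1}, \eqref{red2}, and both free motion and its reduction \eqref{eom}
are bi-Hamiltonian.}
Our aim is to give a simpler proof of all of this.

In \cite{F1}, the Jacobi identity is imported from the Heisenberg double
\cite{STS} by two changes of variables, which reach the positive definite $L$,
and is then extended by analyticity. Closure of the invariants is deduced from
a Poisson--Lie moment map and the action it generates, a second analytic
continuation, and Schwarz's theorem on smooth invariants \cite{Sch}; a footnote
mentions that a direct proof is possible. The two reduced brackets are then found
by two separate substitutions. The subsequent papers \cite{F2,F3}, on
$T^*\GL(n,\C)$, prove closure directly, by cancelling the terms that contain the
constant $r$-matrix, and \cite{F2} recovers \eqref{red1} and \eqref{red2} on a real
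slice. They still draw the Jacobi identity from a Heisenberg double.
The reduction of the Heisenberg double of a general compact simple group is
treated in \cite{F4,F5}.

Our proof rests on two formulas for Hamiltonian vector fields. The first,
\eqref{VH}, exhibits the second bracket as the one induced by a Manin triple
acting on all of $T^*\UN(n)$. The second, \eqref{VZ}, is its specialization to
invariant Hamiltonians. Closure and the reduced bracket are both read off from it.
Beyond linear algebra and calculus on manifolds, the only input is
Lemma~\ref{lem:manin}, whose short proof is included.

The general tools are known. Lemma~\ref{lem:manin} is due to Lu and Yakimov
\cite[Theorem 2.3]{LY} for homogeneous spaces, and to Li-Bland and Meinrenken
\cite{LBM} for general actions. Applying it to a product of two spaces follows the
pattern of the mixed products of Lu and Mouquin \cite{LM}. Differentiation along
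$L\mapsto aLa^\dagger$ is used in \cite{F5}. The translation $L\mapsto L+t\one$
appears infinitesimally in \cite[Lemma 3.3]{F1}. Making a vector field tangent to
$\cS$ by a gauge transformation is a standard device, applied to the free flows in
\cite[Proposition 4.6]{F1}. Our contribution is the derivation of the theorem
from \eqref{VH} and \eqref{VZ}.

Section~\ref{sec:2} contains the lemma and our conventions. Section~\ref{sec:3}
treats the unreduced system. The main theorem, Theorem~\ref{thm:main}, is proved in
Section~\ref{sec:4}, and Section~\ref{sec:5} closes with some comments.

\section{Poisson brackets from Manin triples}
\label{sec:2}

A Manin triple is a finite-dimensional Lie algebra $\fd$ with a non-degenerate
invariant symmetric form $(\ |\ )$ and a vector space splitting $\fd=\fp\oplus\fq$
into isotropic subalgebras. We write $w=w_\fp+w_\fq$ accordingly. Suppose that a
group with Lie algebra $\fd$ acts on a manifold $M$ from the left. Its generating
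vector fields $\hat w$ satisfy $[\hat v,\hat w]=-\widehat{[v,w]}$. For
$F\in C^\infty(M)$, define $\mu_F:M\to\fd$ by $(\mu_F\,|\,w)=\hat wF$.

\begin{lemma}[\cite{LY,LBM}]\label{lem:manin}
If $(\mu_F\,|\,\mu_H)=0$ for all $F,H$, then
$\{F,H\}:=(\mu_F\,|\,(\mu_H)_\fp)$ is a Poisson bracket on $M$.
\end{lemma}

\begin{proof}
The Leibniz rule is clear, and antisymmetry follows from
$\{F,H\}+\{H,F\}=(\mu_F\,|\,\mu_H)$. Fix $m\in M$ and let $x,y,z$ be the values of
$\mu_F,\mu_H,\mu_K$ at $m$. By hypothesis, $\hat x,\hat y,\hat z$ vanish at $m$.
Hence $\{\,\cdot\,,K\}=\hat z_\fp=-\hat z_\fq$ at $m$, and the product rule gives
there
\[
\{\{F,H\},K\}=\hat z_\fp\hat y_\fp F+\hat z_\fp\hat x_\fq H
=-\hat z_\fq\hat y_\fp F+\hat z_\fp\hat x_\fq H .
\]
Summing over cyclic permutations (c.p.), we find that the Jacobiator at $m$ is
\[
[\hat y_\fp,\hat z_\fq]F+\text{c.p.}
=-\bigl((x\,|\,[y_\fp,z_\fq])+\text{c.p.}\bigr)
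=-(x\,|\,[y,z])=[\hat y,\hat z]F=0 .
\]
For the second equality, expand the alternating form $(x\,|\,[y,z])$ into eight
terms according to $\fp\oplus\fq$. The two pure terms vanish by isotropy, and the
six mixed ones make up the cyclic sum. The last equality holds because $\hat y$
and $\hat z$ both vanish at $m$.
\end{proof}

From now on, $\fg$ is $\mathfrak{gl}(n,\C)$ as a real Lie algebra, with the form
$\langle X,Y\rangle:=\Im\tr(XY)$. Let $\fu=\mathfrak{u}(n)$, and let $\fb$ consist
of the upper triangular matrices with real diagonal. The subspaces $\fu$, $\fb$
and $\fH$ are isotropic, and $\fg=\fu\oplus\fb=\fu\oplus\fH$. Thus $\fu^\perp=\fu$,
and both $\fb$ and $\fH$ are dual to $\fu$. The notation $X=X_\fu+X_\fb$ always
refers to the first splitting.

Let $L\in\fH$, $S,T\in\fu$ and $Y\in\fg$. Since
$\langle X^\dagger,Y^\dagger\rangle=-\langle X,Y\rangle$, we have
\begin{equation}
\langle S,YL+LY^\dagger\rangle=2\langle LS,Y\rangle,
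\qquad\text{in particular}\qquad
\langle L,[S,T]\rangle=2\langle LS,T\rangle .
\label{basic}
\end{equation}
Finally, $\cR(Q)$ multiplies the off-diagonal entry $X_{jk}$ by
$\frac12(Q_j+Q_k)/(Q_j-Q_k)$. This number is imaginary and odd under
$j\leftrightarrow k$, so $\cR(Q)$ is antisymmetric and preserves $\fu$.

\section{The bi-Hamiltonian structure of $T^*\UN(n)$}
\label{sec:3}

We model $T^*\UN(n)$ by $\fM:=\UN(n)\times\fH$. A real function $F$ has the
$\fb$-valued derivatives $D_1F$, $D_1'F$ and the $\fu$-valued derivative $d_2F$,
defined by
\begin{equation}
\dt F(e^{tT}ge^{tT'},L+tY)=\langle D_1F,T\rangle+\langle D_1'F,T'\rangle
+\langle d_2F,Y\rangle
\label{der}
\end{equation}
for $T,T'\in\fu$ and $Y\in\fH$. The two brackets of \cite{F1} are
\begin{align}
\{F,H\}_1&=\langle D_1F,d_2H\rangle-\langle D_1H,d_2F\rangle
+2\langle Ld_2F,d_2H\rangle,\label{PB1}\\
\{F,H\}_2&=\langle D_1F,Ld_2H\rangle-\langle D_1H,Ld_2F\rangle\nonumber\\
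&\qquad+2\langle Ld_2F,(Ld_2H)_\fu\rangle
-\tfrac12\langle D_1'F,g^{-1}(D_1H)g\rangle.\label{PB2}
\end{align}
By \eqref{basic}, the first is the canonical bracket in right trivialization.
We put
\begin{equation}
\alpha_F:=2Ld_2F,\qquad \beta_F:=g(D_1'F)g^{-1},\qquad
\gamma_F:=\alpha_F+\beta_F .
\end{equation}
Directly from these definitions and \eqref{der},
\begin{equation}
\alpha_FL+L\alpha_F^\dagger=0,\qquad (\beta_F)_\fb=D_1F .
\label{ab}
\end{equation}

\begin{proposition}\label{prop:jacobi}
Formula \eqref{PB2} defines a Poisson bracket on $\fM$, and $2\{F,H\}_2$ is the
derivative of $F$ along the vector field
\begin{equation}
\dot g=(\gamma_H)_\fu\,g,\qquad
\dot L=-(\gamma_H)_\fb L-L(\gamma_H)_\fb^\dagger .
\label{VH}
\end{equation}
\end{proposition}

\begin{proof}
Gram--Schmidt orthonormalization identifies $\UN(n)$ with $\GL(n,\C)/B$, where $B$
is the group of upper triangular matrices with positive diagonal. So $\GL(n,\C)$
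acts on $\UN(n)$. Let a second copy of $\GL(n,\C)$ act on $\fH$ by
$L\mapsto aLa^\dagger$. Then $(X,Y)\in\fd:=\fg\oplus\fg$ generates the vector field
\begin{equation}
\dot g=g(g^{-1}Xg)_\fu,\qquad \dot L=YL+LY^\dagger .
\label{act}
\end{equation}
By \eqref{der} and \eqref{basic}, the derivative of $F$ along it is
$\langle\beta_F,X\rangle+\langle\alpha_F,Y\rangle$. Make $\fd$ a Manin triple by
\[
\bigl((X,Y)\,|\,(X',Y')\bigr):=\langle X,X'\rangle-\langle Y,Y'\rangle,\qquad
\fp:=\fu\oplus\fb,\qquad \fq:=\{(X,X)\mid X\in\fg\}.
\]
Then $\mu_F=(\beta_F,-\alpha_F)$. We have $\langle\beta_F,\beta_H\rangle=0$
because $\fb$ is isotropic, and $\langle\alpha_F,\alpha_H\rangle=0$ by
\eqref{basic} and \eqref{ab}. Hence Lemma~\ref{lem:manin} applies.

The $\fp$-component of $\mu_H$ is $((\gamma_H)_\fu,-(\gamma_H)_\fb)$, since
subtracting it from $\mu_H$ leaves two equal entries. It generates \eqref{VH}.
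The Poisson bracket provided by the lemma is therefore
\begin{align*}
\langle\beta_F,(\gamma_H)_\fu\rangle-\langle\alpha_F,(\gamma_H)_\fb\rangle
&=\langle D_1F,\alpha_H\rangle-\langle\beta_F,D_1H\rangle\\
&\qquad+\langle\alpha_F,(\alpha_H)_\fu\rangle-\langle\alpha_F,D_1H\rangle
=2\{F,H\}_2,
\end{align*}
where we used \eqref{ab} and
$\langle\alpha_F,\alpha_H\rangle=\langle\beta_F,\beta_H\rangle=0$.
\end{proof}

\begin{proposition}\label{prop:shift}
The translations $\tau_t(g,L):=(g,L+t\one)$, $t\in\R$, satisfy
\begin{equation}
\{F\circ\tau_{-t},H\circ\tau_{-t}\}_2\circ\tau_t=\{F,H\}_2+t\{F,H\}_1 .
\label{shift}
\end{equation}
Consequently, \eqref{PB1} and \eqref{PB2} are compatible Poisson brackets.
\end{proposition}

\begin{proof}
The left side is \eqref{PB2} with the explicit factors $L$ replaced by $L+t\one$
and the derivatives unchanged. As $d_2F$ lies in the isotropic space $\fu$, this
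equals the right side. Thus $\{\ ,\ \}_2+t\{\ ,\ \}_1$ is Poisson for every $t$.
By scaling and continuity, so is every linear combination of the two brackets.
\end{proof}

\begin{proposition}\label{prop:free}
The functions $H_k:=\frac1k\tr(L^k)$, $k\geq1$, commute in both brackets and obey
$\{\,\cdot\,,H_k\}_2=\{\,\cdot\,,H_{k+1}\}_1$. This vector field has the flow
$(g,L)\mapsto(\exp(\ri tL^k)g,L)$.
\end{proposition}

\begin{proof}
We have $D_1H_k=0$ and $d_2H_k=\ri L^{k-1}$, and
$\langle Ld_2F,\ri L^k\rangle=0$ by \eqref{basic}. So $\{F,H_k\}_2$ (for $k\geq1$)
and $\{F,H_{k+1}\}_1$ (for $k\geq0$) both equal $\langle D_1F,\ri L^k\rangle$,
which gives all the claims.
\end{proof}

\section{Reduction by conjugations}
\label{sec:4}

Let $\eta\in\UN(n)$ act on $\fM$ by
$(g,L)\mapsto(\eta g\eta^{-1},\eta L\eta^{-1})$, and let $\fM_\reg$ be the open
subset where $g$ has distinct eigenvalues. Below, $\cO$ stands for either $\fM$ or
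$\fM_\reg$. The next lemma is the key step.

\begin{lemma}\label{lem:key}
Let $H\in C^\infty(\cO)^{\UN(n)}$ and $(g,L)\in\cO$. Take any $Z\in\fg$ such that
\begin{equation}
\langle Z,T\rangle=-\frac12\dt H(e^{tT}ge^{tT},L),\qquad\forall T\in\fu;
\label{Z}
\end{equation}
these $Z$ form a coset of $\fu$. Then the vector
\begin{equation}
\dot g=\tfrac12(\alpha_Hg+g\alpha_H)+[Z,g],\qquad \dot L=ZL+LZ^\dagger
\label{VZ}
\end{equation}
is tangent to $\fM$ at $(g,L)$, and the derivative of every
$F\in C^\infty(\cO)^{\UN(n)}$ along it is $2\{F,H\}_2(g,L)$.
\end{lemma}

\begin{proof}
Invariance of $H$ gives $\langle D_1H-D_1'H+\alpha_H,T\rangle=0$ for all $T\in\fu$,
that is, $(\gamma_H)_\fb=D_1'H$. Hence \eqref{VH} reads
\[
\dot g=(\alpha_H+\beta_H-D_1'H)g=\alpha_Hg-[D_1'H,g],\qquad
\dot L=-(D_1'H)L-L(D_1'H)^\dagger .
\]
In view of \eqref{ab}, this is \eqref{VZ} with $Z=\frac12\alpha_H-D_1'H$.
Modulo $\fu$, this $Z$ equals $-\frac12(D_1H+D_1'H)$, so it satisfies \eqref{Z}.
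Adding $T\in\fu$ to $Z$ changes \eqref{VZ} by the infinitesimal conjugation
$([T,g],[T,L])$, which is tangent to $\fM$ and annihilates $F$.
\end{proof}

\begin{corollary}\label{cor:closed}
The algebra $C^\infty(\cO)^{\UN(n)}$ is closed under both brackets.
\end{corollary}

\begin{proof}
At each point, take the unique Hermitian solution $Z$ of \eqref{Z}. Since $H$, the
form $\langle\ ,\ \rangle$ and the spaces $\fu$, $\fH$ are invariant under
conjugations, $Z$ and $\alpha_H$ are equivariant. So \eqref{VZ} is an invariant
vector field, and it maps the invariant function $F$ to an invariant function,
$2\{F,H\}_2$. The claim for the first bracket follows from \eqref{shift}, because
$\tau_t$ preserves $\cO$ and commutes with conjugations.
\end{proof}

\begin{lemma}\label{lem:restrict}
Restriction to $\cS$ is an isomorphism
$C^\infty(\fM_\reg)^{\UN(n)}\to C^\infty(\cS)^{\cN}$.
\end{lemma}

\begin{proof}
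The action map $\UN(n)\times\cS\to\fM_\reg$ is onto by the spectral theorem, so
restriction is injective. This map is a submersion, because $\id-\Ad_Q$ maps $\fu$
onto its off-diagonal part. A unitary matrix that conjugates one point of $\cS$ to
another permutes the coordinate lines, and thus lies in $\cN$. Therefore any
$f\in C^\infty(\cS)^\cN$, viewed as a function on $\UN(n)\times\cS$, is constant on
the fibres of this submersion. It descends to a smooth invariant function on
$\fM_\reg$ that extends $f$.
\end{proof}

\begin{definition}\label{def:red}
For $f,h\in C^\infty(\cS)^\cN$ with invariant extensions $F,H$ to $\fM_\reg$, the
reduced brackets are $\{f,h\}_i^\red:=\{F,H\}_i|_\cS$, $i=1,2$.
\end{definition}

For a function $f$ on $\cS$, the real diagonal matrix $D_1f$ and $d_2f\in\fu$ are
defined by \eqref{der} with diagonal $T$ and $T'=0$. Note that $d_2f=d_2F|_\cS$.
We can now prove the main theorem, which is Theorem 4.5 of \cite{F1}.

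\begin{theorem}\label{thm:main}
The reduced brackets are compatible Poisson brackets on $C^\infty(\cS)^\cN$.
At $(Q,L)\in\cS$, writing $\cR=\cR(Q)$, they are given by
\begin{align}
\{f,h\}_1^\red&=\langle D_1f,d_2h\rangle-\langle D_1h,d_2f\rangle
+\bigl\langle L,[\cR d_2f,d_2h]+[d_2f,\cR d_2h]\bigr\rangle,\label{red1}\\
\{f,h\}_2^\red&=\langle D_1f,Ld_2h\rangle-\langle D_1h,Ld_2f\rangle
+2\langle Ld_2f,\cR(Ld_2h)\rangle.\label{red2}
\end{align}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:shift},
Corollary~\ref{cor:closed} and Lemma~\ref{lem:restrict}. To get \eqref{red2},
apply Lemma~\ref{lem:key} at $(Q,L)$, with $\alpha:=\alpha_H=2Ld_2h$. It gives
\[
\dot QQ^{-1}=\tfrac12(\Ad_Q+\id)\alpha-(\Ad_Q-\id)Z\in\fu .
\]
Since $\Ad_Q-\id$ maps $\fu$ onto its off-diagonal part, we can choose $Z$ in its
coset so that this matrix is diagonal. This forces $Z_\perp=\cR\alpha$.
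We can also take $Z_0$ real, and then \eqref{Z} with diagonal $T$ gives
$Z_0=-D_1h$. Thus \eqref{VZ} becomes
\begin{equation}
\dot Q=\alpha_0Q,\qquad \dot L=ZL+LZ^\dagger,\qquad Z=\cR\alpha-D_1h .
\label{Vred}
\end{equation}
This vector is tangent to $\cS$, so the derivative of $F$ along it is that of $f$.
By \eqref{basic},
\[
2\{f,h\}_2^\red=\langle D_1f,\alpha\rangle+\langle 2Ld_2f,\cR\alpha-D_1h\rangle,
\]
which is \eqref{red2}.

As $\tau_t$ preserves $\cS$, relation \eqref{shift} also holds for the reduced
brackets. Hence $\{f,h\}_1^\red$ is the coefficient of $t$ obtained on replacing
the explicit factors $L$ in \eqref{red2} by $L+t\one$. By the antisymmetry of
$\cR$, this coefficient is
\[
\langle D_1f,d_2h\rangle-\langle D_1h,d_2f\rangle
+2\langle Ld_2f,\cR d_2h\rangle-2\langle Ld_2h,\cR d_2f\rangle .
\]
Since $\cR$ preserves $\fu$, the second identity in \eqref{basic} turns it into
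\eqref{red1}.
\end{proof}

\begin{proposition}\label{prop:eom}
Let $h_k:=H_k|_\cS$. The derivative of any $f\in C^\infty(\cS)^\cN$ along the
vector field \eqref{eom} equals $\{f,h_k\}_2^\red=\{f,h_{k+1}\}_1^\red$.
\end{proposition}

\begin{proof}
The two brackets agree by Proposition~\ref{prop:free}. For $h=h_k$ we have
$D_1h=0$ and $\alpha=2\ri L^k\in\fu$. Then $Z\in\fu$, and \eqref{Vred} is twice
the vector field \eqref{eom}.
\end{proof}

\section{Discussion}
\label{sec:5}

Formula \eqref{VZ} accounts for the shape of the result. The triangular
subalgebra $\fb$ enters the unreduced bracket, but for an invariant Hamiltonian it
only selects a representative of the coset \eqref{Z}, and so it disappears upon
reduction. The dynamical $r$-matrix appears because $Z=\cR(Q)\alpha$ solves the
off-diagonal part of the equation $[Q,Z]=\frac12(Q\alpha+\alpha Q)$, which keeps
$Q$ diagonal. As a by-product, \eqref{Vred} gives the reduced equations of motion
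of every observable with respect to the second bracket.

We took \eqref{PB2} as the definition of the second bracket. It was found in
\cite{F1} by showing that, for positive definite $L$, it is a multiple of the
bracket of the Heisenberg double. We have neither used nor reproved that
identification.

As in \cite{F1}, the explicit formulas \eqref{red1} and \eqref{red2} describe the
regular part of the quotient. Lemma~\ref{lem:key}, however, holds on all of $\fM$.
It may therefore be of use in studying the strata where eigenvalues of $g$
coincide.

\end{document}
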